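\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\h{\mathfrak h}
\def\H{\mathcal H}
\def\L{\mathrm L}
\def\Tau{\mathcal T}
\def\U{\mathscr U}
\def\Const{{\rm Const.}\,}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of asymptotic completeness for one-dimensional coupled
photonic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Nittis, Moscolari, Richard and Tiedra de Aldecoa used Mourre theory to describe the
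spectrum, and to prove asymptotic completeness, for a junction of two asymptotically
periodic waveguides. We derive their theorems from one Sobolev-type inequality, which
comes from the conservation of the energy flux of a Bloch wave. The proof applies to
all integrable perturbations, and it also shows that embedded eigenvalues can occur
only at thresholds.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec_intro}

Consider a linearly polarised electromagnetic wave travelling along the $x$-axis in a
medium whose properties depend on $x$ alone. The Maxwell equations for the pair
$\varphi=(\varphi_E,\varphi_H)^{\rm T}$ of its electric and magnetic amplitudes can be
written as
$$
i\partial_t\varphi=M\varphi,\qquad
M:=w\begin{pmatrix}0&-i\partial_x\\-i\partial_x&0\end{pmatrix},
$$
where the positive matrix $w(x)^{-1}$ has the permittivity and the permeability on its
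diagonal, and the bi-anisotropic coupling off its diagonal. A periodic weight $w$
describes a photonic crystal. Two coupled crystals are described by a weight which
approaches a periodic function $w_\ell$ at $-\infty$ and another one, $w_{\rm r}$, at
$+\infty$. One then compares $M$ with the direct sum $M_0=M_\ell\oplus M_{\rm r}$ of
the two periodic operators.

This model was analysed by De Nittis, Moscolari, Richard and Tiedra de Aldecoa
\cite{DMRT}. Assuming that $w$ approaches $w_\ell$ and $w_{\rm r}$ at the rate
$|x|^{-1-\varepsilon}$, they proved the following (we use the numbering of the arXiv
version).
\begin{enumerate}
\item[(i)] The essential spectra of $M$ and $M_0$ coincide. In a compact interval free
of thresholds, $M$ has no singular continuous spectrum and only finitely many
eigenvalues, counted with multiplicity \cite[Prop.~3.10 \& Thm.~3.15]{DMRT}.
\item[(ii)] The wave operators for $(M_0,M)$ exist and are complete
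\cite[Thm.~4.6]{DMRT}.
\item[(iii)] They are partial isometries, whose initial sets are determined by the sign
of the asymptotic velocity in each crystal \cite[Thm.~4.10]{DMRT}.
\end{enumerate}
Their proof constructs a conjugate operator for $M_0$, transfers it to the Hilbert
space of $M$, and establishes a Mourre estimate and $C^{1+\varepsilon}$-regularity. It
then appeals to the abstract limiting absorption principle.

The purpose of this paper is to obtain (i)--(iii) without these tools. We replace them
by the inequality
\begin{equation}\label{eq_intro}
|\varphi(x)|^2\le\Const\|\varphi\|\,\|(M-\lambda)\varphi\|,
\end{equation}
which holds when $\lambda$ lies inside a band of one of the crystals and $x$ lies on
the side of that crystal. To prove it, we use a Bloch wave with nonzero group velocity
to form a quadratic expression in $\varphi(x)$, and we differentiate this expression
once. Absolute continuity and the time-integrability needed for scattering both follow
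from \eqref{eq_intro} in a few lines. Apart from textbook facts (the spectral theorem,
Plancherel's formula, Gronwall's lemma and the like), we quote only the Bloch-Floquet
decomposition and Rellich's theorem. These two are already needed to define the
thresholds and the velocities in (i) and (iii).

We know of no proof of (i)--(iii) other than that of \cite{DMRT}, but related problems
have a long history. Scattering for Schr\"odinger operators with different asymptotics
on the left and on the right goes back to Davies and Simon \cite{DS78}. For perturbed
periodic Sturm-Liouville operators, absolute continuity inside the bands is proved in
\cite{Sto91,BSTT23}. The usual route is to control the solutions of the perturbed
equation and then to apply a criterion from Weyl-Titchmarsh theory, such as subordinacy
\cite{GP87,Sim96}. For perturbations of a single inhomogeneous medium, completeness is
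obtained in \cite{Yaf04} from the trace-class theorem of Belopolskii and Birman, which
gives no information on singular continuous spectrum. One could presumably prove
(i)--(iii) by combining these two theories. The argument below uses neither of them.

Several of our ingredients are borrowed. Differentiating a pointwise energy is a known
way to prove resolvent estimates on the line, see Datchev and Shapiro \cite{DS20}, and
Burq and Planchon \cite{BP06} deduce $\L^\infty_x\L^2_t$-estimates from pointwise
resolvent bounds. Our quadratic expression is a variant of the squared Pr\"ufer
amplitude relative to a Floquet solution \cite{KRS99,LY24}, and its positivity is an
instance of Krein's definiteness condition \cite{YS75}. The passage from bounds on
spectral projections to time-integrability, and from there to wave operators, is the
smooth method of Kato and Lavine \cite{Kat66,Lav72}; we prove the part of it that we
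need. From \cite{DMRT} we keep the model, the statements, and the use of compactness to
identify the range of the wave operators. Our contribution is to establish
\eqref{eq_intro} for this model and to base the whole analysis on it.

The paper is organised as follows. Section \ref{sec_model} presents the model, under an
integrability assumption weaker than the one of \cite{DMRT}, together with a
compactness lemma and the basic properties of Bloch waves. In Section
\ref{sec_pointwise} we prove \eqref{eq_intro} (Proposition \ref{prop_key}). In Section
\ref{sec_spec} we deduce (i) (Theorem \ref{thm_spec}). We also find that there are no
embedded eigenvalues away from the thresholds, a point left open in
\cite[Rem.~3.16]{DMRT}. Section \ref{sec_prop} contains two propagation estimates, and
Section \ref{sec_wave} contains the proof of (ii) and (iii) (Theorem \ref{thm_wave}).

\section{Model}\label{sec_model}

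\subsection{Full Hamiltonian}

Scalar products are linear in the second argument. We write
$\langle\cdot,\cdot\rangle$ for the scalar product of $\C^2$, and $|\cdot|$ for the
norm of a vector or a matrix. The index $\star$ stands for $\ell$ or r, and
$\R_\ell:=(-\infty,0)$, $\R_{\rm r}:=(0,\infty)$. The characteristic function of a set
$B$ is $\chi_B$. A self-adjoint operator $H$ has spectral measure $E^H$, and
$E^H_{\rm ac}$ is the projection onto its absolutely continuous subspace. We abbreviate
$\L^2:=\L^2(\R,\C^2)$ and write $\H^1$ for the corresponding first Sobolev space. Each
$\varphi\in\H^1$ is locally absolutely continuous, vanishes at infinity, and satisfies
$\sup_x|\varphi(x)|\le\|\varphi\|_{\H^1}$.

\begin{Assumption}[Maxwell weight]\label{ass_weight}
The functions $w,w_\ell,w_{\rm r}$ on $\R$ are measurable and bounded, with values in
the Hermitian $2\times2$ matrices. One has $c_0\le w\le c_1$ for some $c_0,c_1>0$, the
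function $w_\star$ has period $p_\star>0$, and
$$
\int_{\R_\star}\d x\,|w(x)-w_\star(x)|<\infty,\qquad\star\in\{\ell,{\rm r}\}.
$$
\end{Assumption}

This assumption is in force throughout, and it is implied by
\cite[Assumption~2.2]{DMRT}. Since $w_\star$ is an $\L^1_{\rm loc}$-limit of translates
of $w$, we also have $c_0\le w_\star\le c_1$ a.e.

Let $\H_w$ be the space $\L^2$ with the equivalent scalar product
$\langle\phi,\varphi\rangle_{\H_w}:=\langle\phi,w^{-1}\varphi\rangle_{\L^2}$, and set
$$
S:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad D:=-iS\partial_x,\qquad M:=wD.
$$
The operator $D$ is self-adjoint in $\L^2$ on $\H^1$, and
$\langle\phi,M\varphi\rangle_{\H_w}=\langle\phi,D\varphi\rangle_{\L^2}$. Hence $M$ is
self-adjoint in $\H_w$ on $\H^1$, and its graph norm is equivalent to the norm of
$\H^1$.

\subsection{Free Hamiltonian}

In the same way, $M_\star:=w_\star D$ is self-adjoint in $\H_{w_\star}$. The free
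Hamiltonian is $M_0:=M_\ell\oplus M_{\rm r}$ in
$\H_0:=\H_{w_\ell}\oplus\H_{w_{\rm r}}$. Fix $j_\star\in C^\infty(\R,[0,1])$ supported
in $\{x\in\R_\star\mid|x|\ge1/2\}$ and equal to $1$ on $\{x\in\R_\star\mid|x|\ge1\}$.
Let $J_\star:\H_{w_\star}\to\H_w$ be multiplication by $j_\star$, so that $J_\star^*$
is multiplication by $j_\star w_\star w^{-1}$. The junction operator of \cite{DMRT} is
$$
J:\H_0\to\H_w,\qquad
J(\varphi_\ell,\varphi_{\rm r}):=J_\ell\varphi_\ell+J_{\rm r}\varphi_{\rm r}.
$$
By the Leibniz rule, we have on $\H^1$
\begin{equation}\label{eq_pert}
MJ_\star-J_\star M_\star=a_\star+b_\star M_\star,\qquad
a_\star:=-ij_\star'wS,\quad b_\star:=j_\star(w-w_\star)w_\star^{-1}.
\end{equation}
The functions $a_\star,b_\star$ are bounded and integrable, and they vanish outside
$\R_\star$.

\begin{Lemma}[Compactness]\label{lemma_compact}
For each $\eta\in C_{\rm c}(\R)$, the following operators are compact:
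$$
J_\star\eta(M_\star)-\eta(M)J_\star,\qquad(JJ^*-1)\eta(M),\qquad
(J_\star^*J_\star-\chi_{\R_\star})\eta(M_\star).
$$
\end{Lemma}

\begin{proof}
Multiplication by a matrix function $g\in\L^1\cap\L^\infty$ is compact from $\H^1$ to
$\L^2$. Indeed, a weakly null sequence in $\H^1$ tends to $0$ pointwise and boundedly,
so dominated convergence applies. Both $J_\star^*J_\star$ and $J_\star J_\star^*$ are
multiplication by $j_\star^2w_\star w^{-1}$, which differs from $\chi_{\R_\star}$ by
such a function $g$. As $JJ^*=\sum_\star J_\star J_\star^*$, the last two operators are
compact.

For $z\in\C\setminus\R$, the operator $(M-z)^{-1}g$ is compact, being the adjoint in
$\H_w$ of $wg^*w^{-1}(M-\overline z)^{-1}$. So, by \eqref{eq_pert},
$$
J_\star(M_\star-z)^{-1}-(M-z)^{-1}J_\star
=(M-z)^{-1}(a_\star+b_\star M_\star)(M_\star-z)^{-1}
$$
is compact. This settles the first operator, since the functions $(\,\cdot-z)^{-1}$
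span a dense subspace of $C_0(\R)$.
\end{proof}

\subsection{Fibering of the free Hamiltonian}

Let $\h_\star$ be the space of $p_\star$-periodic functions in
$\L^2_{\rm loc}(\R,\C^2)$, with scalar product
$\int_0^{p_\star}\d x\,\langle u,w_\star^{-1}v\rangle$. Let $\h_\star^1$ be the
corresponding first Sobolev space, and let $Y_\star^*:=[-\pi/p_\star,\pi/p_\star]$. The
classical Bloch-Floquet transform \cite{Kuc93} is the unitary operator
$\U_\star:\H_{w_\star}\to\L^2(Y_\star^*,\h_\star)$ with inverse
$$
(\U_\star^{-1}v)(x)=|Y_\star^*|^{-1/2}\int_{Y_\star^*}\d k\,\e^{ikx}v(k)(x).
$$
It commutes with periodic multipliers and turns $\partial_x$ into $\partial_x+ik$. It
therefore turns $M_\star$ into the direct integral of the self-adjoint operators
$\widehat M_\star(k):=w_\star D+kw_\star S$ with domain $\h_\star^1$. These have compact
resolvent, because $\h_\star^1$ embeds compactly into $\h_\star$.

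Rellich's theorem \cite[Thm.~VII.3.9]{Kat95} states in particular that if $A$ is
self-adjoint with compact resolvent and $B$ is bounded and self-adjoint, then $A+kB$
has an orthonormal basis of eigenvectors which, together with their eigenvalues, are
analytic in $k\in\R$. For $\widehat M_\star(k)$, we denote them by $u_{\star,n}(k)$ and
$\lambda_{\star,n}(k)$, $n\in\N$. In this basis, $M_\star$ is the direct sum of the
operators of multiplication by $\lambda_{\star,n}$ in $\L^2(Y_\star^*)$. Following
\cite{DMRT}, the \emph{asymptotic velocity} $V_\star$ is the operator in $\H_{w_\star}$
which corresponds in the same way to the functions $\lambda'_{\star,n}$, and the
\emph{thresholds} are
$$
\Tau_\star:=\big\{\lambda_{\star,n}(k)\mid n\in\N,~k\in Y_\star^*,~
\lambda'_{\star,n}(k)=0\big\},\qquad\Tau_M:=\Tau_\ell\cup\Tau_{\rm r}.
$$
We also set $I_\star:=\sigma(M_\star)\setminus\Tau_\star$.

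The energy flux (Poynting vector) is given, up to a constant factor, by the indefinite
Hermitian form
$$
[\psi,\xi]:=\langle\psi,S\xi\rangle
=\overline{\psi_1}\,\xi_2+\overline{\psi_2}\,\xi_1,\qquad\psi,\xi\in\C^2.
$$
Since $S\partial_x=iD$, any two locally absolutely continuous functions $\psi,\varphi$
satisfy
\begin{equation}\label{eq_Green}
[\psi,\varphi]'=i\langle\psi,D\varphi\rangle-i\langle D\psi,\varphi\rangle
\quad\hbox{a.e.}
\end{equation}

\begin{Lemma}[Bloch waves]\label{lemma_Bloch}
\begin{enumerate}
\item[(a)] The map $k\mapsto u_{\star,n}(k)$ is smooth with values in $\h_\star^1$,
hence also for the supremum norm.
\item[(b)] The Bloch wave $\psi(x):=\e^{ikx}u_{\star,n}(k)(x)$ solves
$D\psi=\lambda_{\star,n}(k)w_\star^{-1}\psi$ and has constant flux
$[\psi,\psi]=\lambda'_{\star,n}(k)/p_\star$.
\item[(c)] A bounded set meets only finitely many of the intervals
$\lambda_{\star,n}(Y_\star^*)$, and $\sigma(M_\star)$ is the union of these intervals.
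\item[(d)] Each $\lambda'_{\star,n}$ has finitely many zeros in $Y_\star^*$, the
operator $M_\star$ is purely absolutely continuous, $\Tau_\star$ is locally finite, and
$I_\star$ is open.
\end{enumerate}
\end{Lemma}

\begin{proof}
We drop the index $\star$ from $u_{\star,n}$ and $\lambda_{\star,n}$.

(a) One has
$u_n(k)=\big(\widehat M_\star(0)-i\big)^{-1}\big(\lambda_n(k)-i-kw_\star S\big)u_n(k)$,
and the resolvent is bounded from $\h_\star$ to $\h_\star^1$.

(b) The equation for $\psi$ restates $\widehat M_\star(k)u_n(k)=\lambda_n(k)u_n(k)$,
and it gives $[\psi,\psi]'=0$ by \eqref{eq_Green}. Differentiating the eigenvalue
equation in $k$ and taking the scalar product with $u_n(k)$, we get
$$
\lambda_n'(k)=\big\langle u_n(k),w_\star Su_n(k)\big\rangle_{\h_\star}
=\int_0^{p_\star}\d x\,[\psi,\psi].
$$

(c) The last formula bounds $\lambda_n'$ uniformly in $n$ and $k$, while
$|\lambda_n(0)|\to\infty$ by compactness of the resolvent. This gives the first claim.
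The union of the intervals is therefore closed, and so it equals $\sigma(M_\star)$.

(d) Suppose that $\lambda_n$ is a constant $\lambda$. Translation by $p_\star$ acts on
the two-dimensional space of solutions of $D\psi=\lambda w_\star^{-1}\psi$, and by (b)
it has all the numbers $\e^{ikp_\star}$ as eigenvalues, which is absurd. So the
analytic function $\lambda_n'$ has finitely many zeros in $Y_\star^*$. It follows that
multiplication by $\lambda_n$ is purely absolutely continuous and, by (c), that
$\Tau_\star$ is locally finite. Finally, $\lambda_n(\R)\subset\sigma(M_\star)$, because
$\widehat M_\star(k)$ and $\widehat M_\star(k+2\pi/p_\star)$ are conjugate by
$\e^{2\pi ix/p_\star}$. Thus each value $\lambda_n(k)$ with $\lambda_n'(k)\ne0$ is
interior to $\sigma(M_\star)$, and $I_\star$ is open.
\end{proof}

Since $I_\star$ is open and $\sigma(M_\star)$ is closed, each interval
$I\subset\R\setminus\Tau_\star$ satisfies
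\begin{equation}\label{eq_dichotomy}
I\subset I_\star\qquad\hbox{or}\qquad I\cap\sigma(M_\star)=\varnothing.
\end{equation}

\section{Energy flux and spectral results}

\subsection{A pointwise estimate}\label{sec_pointwise}

The flux is indefinite, but any vector with nonzero flux turns it into a positive
definite form:

\begin{Lemma}\label{lemma_algebra}
For all $\psi,\xi\in\C^2$, one has
$$
[\psi,\psi]^2\,|\xi|^2
\le2|\psi|^2\big(2\big|[\psi,\xi]\big|^2-[\psi,\psi][\xi,\xi]\big).
$$
\end{Lemma}

\begin{proof}
Let $\alpha:=[\psi,\xi]$ and $\beta:=\psi_1\xi_2-\psi_2\xi_1$. Expanding both sides,
one finds
$$
[\psi,\psi]\,\xi=\alpha\begin{pmatrix}\psi_1\\\psi_2\end{pmatrix}
+\beta\begin{pmatrix}-\overline{\psi_1}\\\overline{\psi_2}\end{pmatrix}
\qquad\hbox{and}\qquad[\psi,\psi][\xi,\xi]=|\alpha|^2-|\beta|^2.
$$
The first identity gives $[\psi,\psi]^2|\xi|^2\le2|\psi|^2(|\alpha|^2+|\beta|^2)$, and
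the second one eliminates $|\beta|^2$.
\end{proof}

\begin{Proposition}[Pointwise estimate]\label{prop_key}
Let $I\subset I_\star$ be a compact interval, let $R\ge0$, and set
$\Lambda:=\R_\star\cup[-R,R]$. There exists $C>0$ such that
\begin{equation}\label{eq_key}
|\varphi(x)|^2\le C\,\|\varphi\|_{\H_w}\|(M-\lambda)\varphi\|_{\H_w},
\qquad\varphi\in\H^1,~\lambda\in I,~x\in\Lambda.
\end{equation}
Consequently, for each bounded interval $\Delta$, of length $|\Delta|$,
\begin{equation}\label{eq_window}
\big|\big(E^M(\Delta)\varphi\big)(x)\big|^2
\le C\,|\Delta|\,\big\|E^M(\Delta)\varphi\big\|_{\H_w}^2,
\qquad\varphi\in E^M(I)\H_w,~x\in\Lambda.
\end{equation}
\end{Proposition}

\begin{proof}
By Lemma \ref{lemma_Bloch}(c), we can write $\lambda=\lambda_{\star,n}(k)$ with $(n,k)$
in the compact set $\{(n,k)\in\N\times Y_\star^*\mid\lambda_{\star,n}(k)\in I\}$, on
which $\lambda'_{\star,n}(k)$ does not vanish. Let $\psi$ be the corresponding Bloch
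wave and $F:=[\psi,\psi]$ its flux. By Lemma \ref{lemma_Bloch}(a)--(b), the numbers
$\sup_x|\psi(x)|$, $|F|$ and $|F|^{-1}$ are bounded uniformly in $\lambda\in I$. The
constants below are therefore independent of $\lambda$, $\varphi$ and $x$.

Set $f:=(M-\lambda)\varphi$ and
$$
q:=2\big|[\psi,\varphi]\big|^2-F\,[\varphi,\varphi].
$$
The function $q$ is locally absolutely continuous and vanishes at infinity, and
$|\varphi|^2\le\Const q$ by Lemma \ref{lemma_algebra}. Inserting
$D\psi=\lambda w_\star^{-1}\psi$ and $D\varphi=w^{-1}(\lambda\varphi+f)$ into
\eqref{eq_Green}, we obtain
$$
[\psi,\varphi]'=i\langle\psi,w^{-1}f\rangle
+i\lambda\big\langle\psi,(w^{-1}-w_\star^{-1})\varphi\big\rangle,\qquad
[\varphi,\varphi]'=-2\,\mathrm{Im}\langle\varphi,w^{-1}f\rangle.
$$
As $|w^{-1}-w_\star^{-1}|\le c_0^{-2}|w-w_\star|$, it follows that
$$
|q'|\le\Const\big(|\varphi|\,|f|+|w-w_\star|\,|\varphi|^2\big).
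$$
If $\star={\rm r}$, we integrate from $x$ to $+\infty$ and get
$$
|\varphi(x)|^2\le\Const\|\varphi\|_{\H_w}\|f\|_{\H_w}
+\Const\int_x^\infty\d y\,|w(y)-w_\star(y)|\,|\varphi(y)|^2.
$$
If $\star=\ell$, we get the same inequality with $\int_{-\infty}^x$. Since $\varphi$ is
bounded and $|w-w_\star|$ is integrable on the half-line $\Lambda$, Gronwall's lemma
gives \eqref{eq_key}, with $C=\Const\exp\big(\Const\int_\Lambda|w-w_\star|\big)$.

For \eqref{eq_window}, apply \eqref{eq_key} to $E^M(\Delta)\varphi$ with any
$\lambda\in\Delta\cap I$. If $\Delta\cap I$ is empty, then $E^M(\Delta)\varphi=0$.
\end{proof}

\subsection{Spectral properties of the full Hamiltonian}\label{sec_spec}

\begin{Theorem}[Spectrum of $M$]\label{thm_spec}
\begin{enumerate}
\item[(a)] $\sigma_{\rm ess}(M)=\sigma_{\rm ess}(M_0)
=\sigma(M_\ell)\cup\sigma(M_{\rm r})$.
\item[(b)] The spectrum of $M$ is purely absolutely continuous in
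$I_\ell\cup I_{\rm r}$. In particular, $\sigma_{\rm ess}(M)\setminus\Tau_M$ contains no
eigenvalue of $M$.
\item[(c)] The singular continuous spectrum of $M$ is empty, and each compact interval
$I\subset\R\setminus\Tau_M$ contains only finitely many eigenvalues of $M$, counted
with multiplicity.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) The second equality follows from Lemma \ref{lemma_Bloch}(d). For the first one, it
suffices to show, for real $\eta\in C_{\rm c}(\R)$, that $\eta(M)$ is compact if and
only if $\eta(M_0)=0$. If $\eta(M_0)=0$, then Lemma \ref{lemma_compact} shows that
$J^*\eta(M)$ is compact, and that so is $\eta(M)=JJ^*\eta(M)-(JJ^*-1)\eta(M)$.
Conversely, if $\eta(M)$ is compact, the same lemma shows that $J_\star\eta(M_\star)$
is compact. Let $T$ be the translation by one period $p_\star$ towards the side
$\star$. It commutes with $M_\star$ and $T^m\to0$ weakly, so for each $\varphi\in\L^2$
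$$
\|\eta(M_\star)\varphi\|_{\L^2}
=\lim_{m\to\infty}\|j_\star T^m\eta(M_\star)\varphi\|_{\L^2}
=\lim_{m\to\infty}\|J_\star\eta(M_\star)T^m\varphi\|_{\L^2}=0.
$$

(b) Let $I\subset I_\star$ be a compact interval and let $f\in\H_w$ be supported in
$[-R,R]$. For each interval $\Delta\subset I$, the bound \eqref{eq_window} with
$\varphi=E^M(I)f$ gives
$$
\|E^M(\Delta)f\|_{\H_w}^2=\big\langle f,E^M(\Delta)f\big\rangle_{\H_w}
\le\|w^{-1}f\|_{\L^1}\big(C|\Delta|\big)^{1/2}\|E^M(\Delta)f\|_{\H_w}.
$$
Thus $\|E^M(\Delta)f\|_{\H_w}^2\le\Const|\Delta|$, and $E^M(I)f\in E^M_{\rm ac}\H_w$.
The claim follows, since the functions with compact support are dense and $I_\star$ is
a countable union of compact intervals.

(c) By (a), each point of $\sigma(M)\setminus(I_\ell\cup I_{\rm r})$ is a threshold or
an isolated eigenvalue. This set is countable, so it supports no continuous measure,
and (b) gives the first claim. By \eqref{eq_dichotomy} and (a), the interval $I$ either
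lies in $I_\ell$ or $I_{\rm r}$, where there is no eigenvalue, or is disjoint from
$\sigma_{\rm ess}(M)$. This gives the second claim.
\end{proof}

\section{Scattering theory}

\subsection{Propagation estimates}\label{sec_prop}

The first estimate bounds the total intensity that a wave produces at a given point. It
is the Fourier transform of \eqref{eq_window}.

\begin{Lemma}[Time-integrability]\label{lemma_smooth}
For each compact interval $I\subset I_\star$, one has
$$
\sup_{x\in\R_\star}\int_\R\d t\,\big|\big(\e^{-itM}\varphi\big)(x)\big|^2
\le\Const\|\varphi\|_{\H_w}^2,\qquad\varphi\in E^M(I)\H_w.
$$
The same is true with $M_\star$ and $\H_{w_\star}$ in place of $M$ and $\H_w$.
\end{Lemma}

\begin{proof}
Fix $x\in\R_\star$. Evaluation at $x$ is continuous on $E^M(I)\H_w$, because $E^M(I)$
is bounded from $\H_w$ to $\H^1$. So $\nu(\Delta):=(E^M(\Delta)\varphi)(x)$ is a
$\C^2$-valued measure, with
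$\int\nu(\d\lambda)\,\e^{-it\lambda}=(\e^{-itM}\varphi)(x)$. Let $\delta>0$ and
$\Delta_\lambda:=[\lambda-\delta,\lambda+\delta]$. The function
$\lambda\mapsto\nu(\Delta_\lambda)$ is the convolution of $\nu$ with
$\chi_{[-\delta,\delta]}$. Plancherel's formula, \eqref{eq_window} and Fubini's theorem
then give
\begin{align*}
\int_\R\d t\,\Big|\frac{\sin(\delta t)}{\delta t}\big(\e^{-itM}\varphi\big)(x)\Big|^2
&=\frac{2\pi}{(2\delta)^2}\int_\R\d\lambda\,|\nu(\Delta_\lambda)|^2\\
&\le\frac{2\pi C}{2\delta}\int_\R\d\lambda\,
\big\|E^M(\Delta_\lambda)\varphi\big\|_{\H_w}^2
=2\pi C\,\|\varphi\|_{\H_w}^2.
\end{align*}
Let $\delta\to0$ and use Fatou's lemma. The statement for $M_\star$ is the special case
in which all three weights of Assumption \ref{ass_weight} equal $w_\star$.
\end{proof}

The second estimate says that a free wave escapes in the direction of its velocity. We
write $\chi_+:=\chi_{(0,\infty)}$ and $\chi_-:=\chi_{(-\infty,0)}$.

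\begin{Lemma}[Direction of propagation]\label{lemma_direction}
One has
$$
\slim_{t\to\pm\infty}\e^{itM_\star}\chi_{\R_{\rm r}}\e^{-itM_\star}=\chi_\pm(V_\star)
\quad\hbox{and}\quad
\slim_{t\to\pm\infty}\e^{itM_\star}\chi_{\R_\ell}\e^{-itM_\star}=\chi_\mp(V_\star).
$$
\end{Lemma}

\begin{proof}
Take $\varphi:=\U_\star^{-1}(\alpha u_{\star,n})$, where $\alpha$ is a smooth scalar
function with compact support in an open subinterval of $Y_\star^*$ on which
$\lambda'_{\star,n}$ has no zero. By Lemma \ref{lemma_Bloch}(d) such vectors span a
dense subspace, so it suffices to treat them. We have
$$
\big(\e^{-itM_\star}\varphi\big)(x)=|Y_\star^*|^{-1/2}\int_{Y_\star^*}\d k\,
\e^{i(kx-t\lambda_{\star,n}(k))}\alpha(k)\,u_{\star,n}(k)(x).
$$
Let $t\ne0$, and let $x$ have the sign opposite to that of $t\lambda'_{\star,n}$. Then
$|x-t\lambda'_{\star,n}(k)|\ge c\,(|x|+|t|)$ on the support of $\alpha$, with $c>0$
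independent of $x$ and $t$. One integration by parts and Lemma \ref{lemma_Bloch}(a)
give
$$
\big|\big(\e^{-itM_\star}\varphi\big)(x)\big|
\le\Const\int_{Y_\star^*}\d k\,\bigg|\partial_k\,
\frac{\alpha(k)\,u_{\star,n}(k)(x)}{x-t\lambda'_{\star,n}(k)}\bigg|
\le\frac{\Const}{|x|+|t|}.
$$
So the norm of $\e^{-itM_\star}\varphi$ on this half-line is $O(|t|^{-1/2})$. This is
the claim, since $\chi_\pm(V_\star)\varphi$ equals $\varphi$ if
$\pm\lambda'_{\star,n}>0$ on the subinterval, and $0$ otherwise.
\end{proof}

\subsection{Wave operators for coupled photonic crystals}\label{sec_wave}

The wave operators of \cite{DMRT} are localised in the set
$I_{\rm max}:=\sigma(M_0)\setminus\{\Tau_M\cup\sigma_{\rm p}(M)\}$, where
$\sigma_{\rm p}(M)$ is the set of eigenvalues of $M$. The set $I_{\rm max}$ is contained
in $I_\ell\cup I_{\rm r}$, and it differs from $\sigma(M_0)$ and from $\sigma(M)$ by
countable sets. Lemma \ref{lemma_Bloch}(d) and Theorem \ref{thm_spec} therefore give
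\begin{equation}\label{eq_proj}
E^{M_0}(I_{\rm max})=1,\qquad E^{M_\star}(I_\star)=1,\qquad
E^M(I_{\rm max})=E^M_{\rm ac}.
\end{equation}

\begin{Theorem}[Asymptotic completeness]\label{thm_wave}
Let Assumption \ref{ass_weight} hold. Then the limits
$$
W_\pm:=\slim_{t\to\pm\infty}\e^{itM}J\e^{-itM_0}E^{M_0}(I_{\rm max}),\qquad
\widetilde W_\pm:=\slim_{t\to\pm\infty}\e^{itM_0}J^*\e^{-itM}E^M(I_{\rm max})
$$
exist. They satisfy $W_\pm^*=\widetilde W_\pm$ and $W_\pm\eta(M_0)=\eta(M)W_\pm$ for
all bounded Borel functions $\eta$. Moreover, $W_\pm$ is a partial isometry with range
$E^M_{\rm ac}\H_w$ and initial set
$$
\H_0^\pm:=\chi_\mp(V_\ell)E^{M_\ell}(I_\ell)\H_{w_\ell}
\oplus\chi_\pm(V_{\rm r})E^{M_{\rm r}}(I_{\rm r})\H_{w_{\rm r}}.
$$
\end{Theorem}

\begin{proof}
We use \eqref{eq_proj} throughout. We also use that $\e^{-itH}E^H_{\rm ac}\to0$ weakly
as $|t|\to\infty$ for any self-adjoint $H$, by the Riemann-Lebesgue lemma, so that
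\begin{equation}\label{eq_RL}
\slim_{|t|\to\infty}K\e^{-itH}E^H_{\rm ac}=0\quad\hbox{for each compact operator $K$.}
\end{equation}

\emph{(i) Existence.} Let $\eta\in C_{\rm c}(\R)$ be real and supported in a compact
interval $I\subset\R\setminus\Tau_\star$. We claim that
$$
\Omega(t):=\e^{itM}\eta(M)J_\star\eta(M_\star)\e^{-itM_\star}
$$
and $\Omega(t)^*$ converge strongly as $t\to\pm\infty$. If $I$ does not meet
$\sigma(M_\star)$, then $\Omega(t)=0$. So, by \eqref{eq_dichotomy}, we can assume that
$I\subset I_\star$. For $\phi\in\H_w$ and $\varphi\in\H_{w_\star}$, set
$\phi_t:=\e^{-itM}\eta(M)\phi$ and $\varphi_t:=\e^{-itM_\star}\eta(M_\star)\varphi$.
With $g:=|a_\star|+|b_\star|$, define
$$
A_\phi(t):=\int_{\R_\star}\d x\,g\,|\phi_t|^2,\qquad
B_\varphi(t):=\int_{\R_\star}\d x\,g\,\big(|\varphi_t|^2+|M_\star\varphi_t|^2\big).
$$
The function $g$ is integrable, so Lemma \ref{lemma_smooth}, applied to $\eta(M)\phi$,
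$\eta(M_\star)\varphi$ and $M_\star\eta(M_\star)\varphi$, gives
$$
\int_\R A_\phi\le\Const\|\phi\|_{\H_w}^2\qquad\hbox{and}\qquad
\int_\R B_\varphi\le\Const\|\varphi\|_{\H_{w_\star}}^2.
$$
By \eqref{eq_pert}, the derivative of $\langle\phi,\Omega(t)\varphi\rangle_{\H_w}$ is
$i\langle\phi_t,(a_\star+b_\star M_\star)\varphi_t\rangle_{\H_w}$. For $s<t$, the
Cauchy-Schwarz inequality thus yields
$$
\big|\big\langle\phi,\big(\Omega(t)-\Omega(s)\big)\varphi\big\rangle_{\H_w}\big|^2
\le\Const\bigg(\int_s^tA_\phi\bigg)\bigg(\int_s^tB_\varphi\bigg).
$$
Taking the supremum over unit vectors $\phi$ shows that $\Omega(t)\varphi$ is Cauchy as
$t\to\pm\infty$. Taking it over unit vectors $\varphi$ shows the same for
$\Omega(t)^*\phi$. This proves the claim.

Now let $\phi\in E^M_{\rm ac}\H_w$. Since $J_\star\eta(M_\star)-\eta(M)J_\star$ and its
adjoint are compact, \eqref{eq_RL} implies that
$$
\e^{itM}J_\star\e^{-itM_\star}\eta(M_\star)^2\varphi-\Omega(t)\varphi\to0,\qquad
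\e^{itM_\star}J_\star^*\e^{-itM}\eta(M)^2\phi-\Omega(t)^*\phi\to0.
$$
As $\Tau_\star$ is locally finite, the vectors $\eta(M_\star)^2\varphi$ and
$\eta(M)^2\phi$ span dense subspaces of $\H_{w_\star}$ and $E^M_{\rm ac}\H_w$ when
$\eta,\varphi,\phi$ vary. Hence the uniformly bounded families
$\e^{itM}J_\star\e^{-itM_\star}$ and $\e^{itM_\star}J_\star^*\e^{-itM}E^M_{\rm ac}$
converge strongly. Taking $\star=\ell$ and $\star={\rm r}$, we see that $W_\pm$ and
$\widetilde W_\pm$ exist.

\emph{(ii) Intertwining and adjoint.} The definition of $W_\pm$ gives
$W_\pm\e^{isM_0}=\e^{isM}W_\pm$ for all $s\in\R$. A measure is determined by its Fourier
transform, so $W_\pm\eta(M_0)=\eta(M)W_\pm$ for all bounded Borel functions $\eta$.
Since $M_0$ is purely absolutely continuous, it follows that $W_\pm=E^M_{\rm ac}W_\pm$.
Taking adjoints in this limit gives $W_\pm^*=\widetilde W_\pm$.

\emph{(iii) Range.} Let $\phi\in\eta(M)E^M_{\rm ac}\H_w$ with $\eta\in C_{\rm c}(\R)$.
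By Lemma \ref{lemma_compact} and \eqref{eq_RL},
$$
\|W_\pm^*\phi\|_{\H_0}^2
=\lim_{t\to\pm\infty}\big\langle\e^{-itM}\phi,JJ^*\e^{-itM}\phi\big\rangle_{\H_w}
=\|\phi\|_{\H_w}^2.
$$
By density, $W_\pm^*$ is isometric on $E^M_{\rm ac}\H_w$, and it vanishes on the
orthogonal complement. So $W_\pm$ is a partial isometry with range $E^M_{\rm ac}\H_w$.

\emph{(iv) Initial set.} Let $\varphi=(\varphi_\ell,\varphi_{\rm r})\in\eta(M_0)\H_0$
with $\eta\in C_{\rm c}(\R)$. We use first $j_\ell j_{\rm r}=0$, then Lemma
\ref{lemma_compact} with \eqref{eq_RL}, and finally Lemma \ref{lemma_direction}:
\begin{align*}
\|W_\pm\varphi\|_{\H_w}^2
&=\lim_{t\to\pm\infty}\sum_\star\big\|J_\star\e^{-itM_\star}\varphi_\star\big\|_{\H_w}^2
=\lim_{t\to\pm\infty}\sum_\star
\big\|\chi_{\R_\star}\e^{-itM_\star}\varphi_\star\big\|_{\H_{w_\star}}^2\\
&=\big\|\chi_\mp(V_\ell)\varphi_\ell\big\|_{\H_{w_\ell}}^2
+\big\|\chi_\pm(V_{\rm r})\varphi_{\rm r}\big\|_{\H_{w_{\rm r}}}^2.
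\end{align*}
By density, $W_\pm^*W_\pm=\chi_\mp(V_\ell)\oplus\chi_\pm(V_{\rm r})$, which is the
orthogonal projection onto $\H_0^\pm$.
\end{proof}

\begin{Remark}
In the notation of \cite{DMRT}, one has $W_\pm=W_\pm(M,M_0,J,I_{\rm max})$ and
$\widetilde W_\pm=W_\pm(M_0,M,J^*,I_{\rm max})$. Thus Theorem \ref{thm_wave} contains
Theorems 4.6 and 4.10 of that paper, and Theorem \ref{thm_spec} contains its
Proposition 3.10 and Theorem 3.15. We make no claim about eigenvalues located at the
thresholds outside $I_\ell\cup I_{\rm r}$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BSTT23}
J. Behrndt, P. Schmitz, G. Teschl and C. Trunk, Perturbations of periodic
Sturm-Liouville operators, \emph{Adv. Math.} 422 (2023), 109022. arXiv:2105.13186.

\bibitem{BP06}
N. Burq and F. Planchon, Smoothing and dispersive estimates for 1D Schr\"odinger
equations with BV coefficients and applications, \emph{J. Funct. Anal.} 236 (2006),
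265--298. arXiv:math/0409379.

\bibitem{DS20}
K. Datchev and J. Shapiro, Semiclassical estimates for scattering on the real line,
\emph{Comm. Math. Phys.} 376 (2020), 2301--2308. arXiv:1903.02743.

\bibitem{DS78}
E. B. Davies and B. Simon, Scattering theory for systems with different spatial
asymptotics on the left and right, \emph{Comm. Math. Phys.} 63 (1978), 277--301.

\bibitem{DMRT}
G. De Nittis, M. Moscolari, S. Richard and R. Tiedra de Aldecoa, Spectral and
scattering theory of one-dimensional coupled photonic crystals, \emph{Rev. Math. Phys.}
33 (2021), 2150027. arXiv:1904.03791.

\bibitem{GP87}
D. J. Gilbert and D. B. Pearson, On subordinacy and analysis of the spectrum of
one-dimensional Schr\"odinger operators, \emph{J. Math. Anal. Appl.} 128 (1987),
30--56.

\bibitem{Kat66}
T. Kato, Wave operators and similarity for some non-selfadjoint operators,
\emph{Math. Ann.} 162 (1966), 258--279.

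\bibitem{Kat95}
T. Kato, \emph{Perturbation theory for linear operators}, Classics in Mathematics,
Springer, Berlin, 1995.

\bibitem{KRS99}
A. Kiselev, C. Remling and B. Simon, Effective perturbation methods for one-dimensional
Schr\"odinger operators, \emph{J. Differential Equations} 151 (1999), 290--312.

\bibitem{Kuc93}
P. Kuchment, \emph{Floquet theory for partial differential equations}, Birkh\"auser,
Basel, 1993.

\bibitem{Lav72}
R. Lavine, Commutators and scattering theory. II. A class of one body problems,
\emph{Indiana Univ. Math. J.} 21 (1972), 643--656.

\bibitem{LY24}
K. Lyu and C. Yang, Sharp spectral transition for embedded eigenvalues of perturbed
periodic Dirac operators, arXiv:2404.08218.

\bibitem{Sim96}
B. Simon, Bounded eigenfunctions and absolutely continuous spectra for one-dimensional
Schr\"odinger operators, \emph{Proc. Amer. Math. Soc.} 124 (1996), 3361--3369.

\bibitem{Sto91}
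G. Stolz, On the absolutely continuous spectrum of perturbed periodic Sturm-Liouville
operators, \emph{J. Reine Angew. Math.} 416 (1991), 1--23.

\bibitem{Yaf04}
D. R. Yafaev, Trace-class approach in scattering problems for perturbations of media,
arXiv:math/0403365.

\bibitem{YS75}
V. A. Yakubovich and V. M. Starzhinskii, \emph{Linear differential equations with
periodic coefficients}, Wiley, New York, 1975.

\end{thebibliography}

\end{document}
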